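# A residue proof of the modular scalar curvature formula for Connes–Landi manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu computed the scalar curvature of a conformally perturbed Connes–Landi manifold in every even dimension $m\ge 4$, using a deformed Widom calculus and computer algebra. We give a short proof by hand. The curvature is the residue density of a word in the inverse Weyl factor and the inverse of the unperturbed Dirac operator. The trace property reduces this residue to the classical scalar curvature term and one principal symbol. The result is a finite sum involving only Laplacians of powers of the Weyl factor. Liu's two local curvature functions, and the relations between them, follow from this sum.

## 1. Introduction

How does curvature respond to a conformal factor that does not commute with its own derivatives? For noncommutative two tori the answer is due to Connes–Moscovici [4] and Fathizadeh–Khalkhali [6]. Liu [12] found it on a curved background: the Connes–Landi deformation $M_\theta$ of a closed spin manifold of even dimension $m\ge4$. This paper gives a new proof of his theorem.

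Let $D$ be the Dirac operator and $k=e^h$, where $h=h^*\in C^\infty(M_\theta)$. The metric $e^{-2h}g$ is represented by $D_h=k^{1/2}Dk^{1/2}$. Its scalar curvature $R_{D_h}$ is the density of the coefficient of $t^{1-m/2}$ in $\operatorname{Tr}(fe^{-tD_h^2})$. Liu's theorem (Theorem 3.5 below) expresses $R_{D_h}$ through two explicit functions of the modular derivation.

We deduce it from a formula in which no such functions occur. Up to a constant factor,
$$
R_{D_h}=\sum_{p+d+q=m-3}\beta_d\,k^{-p-1/2}\,\Box(k^{-d})\,k^{-q-1/2}-\frac{m-2}{12}\,k^{2-m}\mathcal S .
$$
Here $\Box=\operatorname{div}\operatorname{grad}$, $\mathcal S$ is the scalar curvature of $g$, and $\beta_d$ is $1$ for odd $d$ and $(2-m)/m$ for even $d$.

The heat coefficient is a multiple of the residue of $fD_h^{2-m}$. Since $D_h^{-1}=k^{-1/2}D^{-1}k^{-1/2}$, no perturbed operator has to be inverted. It suffices to know the multilinear functional
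$$
\operatorname{res}(a_1D^{-1}a_2D^{-1}\cdots a_{m-2}D^{-1}).
$$
On Fourier components the deformation changes this functional only by a phase, so we may compute it for commuting functions. For those, the word is a product of conjugates of $D^{-1}$, and cyclicity determines its residue (Proposition 6.2).

The proof in [12], which builds on [13], expands a resolvent symbol into about thirty terms and integrates them with the rearrangement lemma. Later work streamlined such computations. Iochum and Masson [10] treat nonminimal Laplace type operators on bundles of finite rank by a Volterra series, which leads to seven spectral functions. On noncommutative tori there are treatments by hypergeometric functions [14], divided differences [7, 11] and multiple operator integrals [15]. All of these evaluate lower order terms in an expansion of the perturbed operator. We evaluate no subleading symbol, use no rearrangement lemma, and make no computation with the curvature tensor.

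The closest precedents are in dimension four. Fathizadeh [5] avoided the rearrangement lemma on the noncommutative four torus by using the residue, while still computing the parametrix of the perturbed Laplacian. The case $m=4$ of Proposition 6.2 is essentially formula (25) of Chamseddine–Connes [1]; see also Wang [17, Theorem 3.1]. The link between curvature and the residue is standard (see [16] for tori), and [12] remarks on it without using it to compute. The embedding in Section 2.2 is due to Connes and Dubois-Violette [2], and our use of divided differences follows Lesch [11]. What we add is Proposition 6.2 in all even dimensions and its application. The method needs $m$ even and at least four, which is exactly the range of Liu's theorem.

Section 2 fixes notation. Section 3 states the curvature formulas and derives Liu's from ours. Section 4 reproves the second main result of [12], the functional relations. Section 5 identifies the heat coefficient with a residue, and Section 6 computes it. The appendix matches our functions with those of [12].

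## 2. Notation for Connes–Landi manifolds

### 2.1. The deformed algebra

Let $(M,g)$ be a closed spin manifold of even dimension $m\geq4$, with spinor bundle $\Sigma$ and an isometric action of $\mathbb T^n$. The action lifts to $\Sigma$ up to a double cover and commutes with $D$. Its weights lie in $\Lambda=\frac12\mathbb Z^n$. Clifford multiplication satisfies $c(\xi)^2=-|\xi|^2$, and $[D,f]=c(df)$.

Fix a real skew-symmetric matrix $\theta$ and put $\chi(r,l)=e^{i\pi\langle\theta r,l\rangle}$. Write $f_r$ for the component of weight $r$. The formula
$$
f\cdot v=\sum_{r,l}\chi(r,l)f_rv_l
$$
defines the product of $\mathcal A=C^\infty(M_\theta)$, its action on $L^2(\Sigma)$, and the deformed products of tensor fields [3].

We write $\Box f=(\nabla^2f)g^{-1}$, and $\omega\cdot\eta$ for the metric contraction of one-forms. We put $\varphi_0(f)=\int_M\operatorname{tr}f\,d\mathrm{vol}$, with the trace taken on $\Sigma$. Throughout,
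$$
N=m-2,\qquad \nu=\frac{m-4}2,\qquad C_m=\frac{\mathrm{Vol}(S^{m-1})}{2(2\pi)^m}=\frac{(4\pi)^{-m/2}}{\Gamma(m/2)},\qquad c_m=-\frac{\Gamma(m/2)}{12}.
$$
Thus $\Gamma(m/2)=\nu!\,N/2$. The numbers $\beta_d$ of the introduction satisfy
$$
m\beta_d=1+(m-1)(-1)^{d-1},\qquad \beta_{N-d}=\beta_d,\qquad \beta_0+\dots+\beta_N=0. \tag{2.1}
$$

### 2.2. Operator-valued functions

Define unitaries on $\ell^2(\Lambda)$ by $U^re_l=\chi(r,l)e_{r+l}$. They satisfy $U^rU^l=\chi(r,l)U^{r+l}$ and generate a $C^*$-algebra $\mathcal B$ with the trace $\tau(b)=\langle e_0,be_0\rangle$. The map
$$
f\longmapsto\hat f=\sum_rf_r\otimes U^r
$$
is an injective $*$-homomorphism $\mathcal A\to C^\infty(M,\mathcal B)$. The series converges absolutely with all derivatives. The map extends to tensor fields and commutes with $\nabla$ and with contractions. Also $\varphi_0(f)=\int_M(\operatorname{tr}\otimes\tau)\hat f\,d\mathrm{vol}$.

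Define a unitary $W$ on $L^2(\Sigma)\otimes\ell^2(\Lambda)$ by $W(v\otimes e)=v\otimes U^le$ for $v$ of weight $l$. It commutes with $D\otimes 1$, and the rule for $U^rU^l$ gives $W(f\otimes1)W^*=\hat f$. Moreover $W^*(v\otimes e_0)=v\otimes e_{-l}$. Hence, for an orthonormal basis $(v_i)$ of weight vectors,
$$
\operatorname{Tr}(fe^{-tD_h^2})=\sum_i\big\langle v_i\otimes e_0,\ \hat fe^{-t\hat D_h^2}(v_i\otimes e_0)\big\rangle,\qquad \hat D_h=\hat k^{1/2}(D\otimes1)\hat k^{1/2}. \tag{2.2}
$$
We drop the hats from now on. Products are then pointwise, and $D_h$ is a differential operator with coefficients in $\mathcal B$.

## 3. Conformal perturbation and scalar curvature

### 3.1. The perturbed metric

Proposition 5.1 gives an expansion
$$
\operatorname{Tr}(fe^{-tD_h^2})\sim\sum_{j\ge0}V_j(f,D_h^2)\,t^{(j-m)/2}\qquad(t\searrow0,\ f\in\mathcal A). \tag{3.1}
$$
The *modular scalar curvature* $R_{D_h}\in\mathcal A$ is defined by $V_2(f,D_h^2)=\varphi_0(fR_{D_h})$ for all $f$.

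The modular derivation is $\delta=-2\operatorname{ad}_h$, and $e^\delta(\psi)=k^{-2}\psi k^2$ is the modular operator. All functions of $\delta$ below are entire and act through their power series. In two variables, $\delta_1^i\delta_2^j(\omega\cdot\eta)$ means $\delta^i(\omega)\cdot\delta^j(\eta)$.

### 3.2. The curvature functions

For $s,t>0$ put $x=\sqrt s$ and $y=\sqrt{st}$. The generating functions of [12, §3.3], with their terms regrouped, are
$$
F=\frac{-m(x+1)(1-u)+2(2x+1+u)}{m(1-u)^3(x^2-u)},
$$
$$
G=\frac{m(1-u)(x^2-u)\big((2x+1+u)y+2x+2u\big)+yG_1+G_0}{m(1-u)^3(x^2-u)^2(y^2-u)},
$$
where
$$
\begin{aligned}
G_1&=-8x^3-4x^2-(6x^2-4x-2)u+(2x^2+4x+6)u^2,\\
G_0&=-4x^3-(4x^3+10x^2-2x)u+(2x^2+4x+6)u^2+(2x+2)u^3.
\end{aligned}
$$
Liu's local curvature functions are
$$
K(s)=\partial_u^\nu F\big|_{u=0},\qquad H(s,t)=\partial_u^\nu G\big|_{u=0}. \tag{3.2}
$$

**Remark 3.1.** The arXiv text of [12] prints an additional factor $\nu!$ in these two definitions. It equals $1$ for $m=4,6$ and is a misprint for $m\ge8$. Both the derivation in [12, §6] and the functions listed there for $m=8$ agree with (3.2).

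There is a shorter description. Square brackets will denote divided differences. Define a curve in $\mathbb R^{N-1}$ and a symmetric bilinear form by
$$
\kappa(z)=(z^{-1},\dots,z^{-(N-1)}),\qquad \mathsf b(v,v')=\Gamma(m/2)\sum_{d=1}^{N-1}\beta_d\,v_d\,v'_{N-d}.
$$
The functions $\kappa_d(z)=z^{-d}$ have the generating series $(z-w)^{-1}$, so
$$
\sum_{d\ge1}w^{d-1}\kappa_d[z_0,\dots,z_l]=\frac{(-1)^l}{(z_0-w)\cdots(z_l-w)}. \tag{3.3}
$$

**Proposition 3.2.** *We have*
$$
K(s)=-\frac1N\,\mathsf b\big(\kappa[1,x],\kappa[1,x]\big),\qquad H(s,t)=-\frac2N\,\mathsf b\big(\kappa[1,y],\kappa[1,x,y]\big).
$$

These elementary identities are checked in Appendix A. They serve only to put our answer in the form (3.2).

### 3.3. The curvature in terms of $k$

**Theorem 3.3.** *For every $\theta$ and every $h=h^*\in\mathcal A$,*
$$
C_m^{-1}R_{D_h}=\frac{\nu!}2\sum_{\substack{p+d+q=N-1\\ p,q\ge0,\ d\ge1}}\beta_d\,k^{-p-1/2}\,\Box(k^{-d})\,k^{-q-1/2}+c_mk^{-N}\mathcal S. \tag{3.4}
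$$

The proof occupies Sections 5 and 6. In dimension four the sum has the single term $\frac12k^{-1/2}\Box(k^{-1})k^{-1/2}$.

By cyclicity of the trace, the density for $\Delta_k=k^{1/2}D_h^2k^{-1/2}$ is $R_{\Delta_k}=k^{1/2}R_{D_h}k^{-1/2}$.

**Corollary 3.4** (Liu). *With $K$ and $H$ as in (3.2),*
$$
C_m^{-1}R_{\Delta_k}=k^{1-m}K(e^\delta)(\Box k)+k^{-m}H(e^{\delta_1},e^{\delta_2})(\nabla k\cdot\nabla k)+c_mk^{2-m}\mathcal S .
$$

*Proof.* For $r=(k-w)^{-1}$ the Leibniz rule gives
$$
\Box r=-r(\Box k)r+2\,r(\nabla k)r\cdot(\nabla k)r.
$$
Take the coefficient of $w^{d-1}$ and move the powers of $k$ to the left, using $\psi k=ke^{\delta/2}(\psi)$. By (3.3),
$$
\Box(k^{-d})=k^{-d-1}\kappa_d[1,x](\Box k)+2k^{-d-2}\kappa_d[1,x,y](\nabla k\cdot\nabla k).
$$
Here $x$ acts as $e^{\delta/2}$ on the first factor, and $y$ as $e^{\delta/2}$ on the whole product. In the same way,
$$
\sum_{p+q=N-d-1}k^{-p}\,\psi\,k^{-q-1}=-k^{d-N}\kappa_{N-d}[1,e^{\delta/2}](\psi).
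$$
Insert both identities in (3.4), conjugated by $k^{1/2}$, and apply Proposition 3.2. ∎

### 3.4. The curvature in terms of $h$

Put
$$
f_1(s)=\int_0^1e^{vs}dv=\frac{e^s-1}s,\qquad g_2(s,t)=\int_0^1\!\!\int_0^ve^{vs+v't}dv'dv=\frac{f_1(s+t)-f_1(s)}t .
$$

**Theorem 3.5** (Liu's modular scalar curvature formula). *We have*
$$
C_m^{-1}R_{D_h}=e^{(2-m)h}\Big(\mathcal K(\delta)(\Box h)+\mathcal H(\delta_1,\delta_2)(\nabla h\cdot\nabla h)+c_m\mathcal S\Big),
$$
*where*
$$
\begin{aligned}
\mathcal K(s)&=e^{s/4}K(e^s)f_1(s/2),\\
\mathcal H(s,t)&=e^{(s+t)/4}\Big(e^{s/2}H(e^s,e^t)f_1(s/2)f_1(t/2)+2g_2(s/2,t/2)K(e^{s+t})\Big).
\end{aligned}
$$

*Proof.* Duhamel's formula $\nabla e^h=\int_0^1e^{(1-v)h}(\nabla h)e^{vh}dv$, applied once and then twice, gives
$$
\nabla k=kf_1(\delta/2)(\nabla h),\qquad \Box k=kf_1(\delta/2)(\Box h)+2k\,g_2(\delta_1/2,\delta_2/2)(\nabla h\cdot\nabla h).
$$
Substitute these in Corollary 3.4. Moving the second $k$ in $\nabla k\cdot\nabla k$ to the left produces the factor $e^{s/2}$. Finally, $R_{D_h}=e^{\delta/4}(R_{\Delta_k})$. ∎

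## 4. The Einstein–Hilbert action and the functional relations

### 4.1. The gradient

Let $F_{\rm EH}(h)=V_2(1,D_h^2)$ and $a=k^{-1}$. By Proposition 5.1, $F_{\rm EH}=C_m\nu!\operatorname{res}\big((aQ)^N\big)$, where $Q$ is a parametrix of $D$. The Leibniz rule and cyclicity give
$$
\dot F_{\rm EH}=N\varphi_0(k^{1/2}\dot ak^{1/2}R_{D_h}),\qquad k^{1/2}\dot ak^{1/2}=-\frac{\sinh(\delta/4)}{\delta/4}(\dot h).
$$
The gradient is therefore $-N\frac{\sinh(\delta/4)}{\delta/4}(R_{D_h})$. Its curvature functions are
$$
K_{\rm EH}(s)=-4N\frac{\sinh(s/4)}s\,\mathcal K(s),\qquad H_{\rm EH}(s,t)=-4N\frac{\sinh((s+t)/4)}{s+t}\,\mathcal H(s,t).
$$

### 4.2. The relations

Put $j_0=N/2$. Following [12], define
$$
\begin{aligned}
T(s)&=N\mathcal K(0)f_1(-j_0s)+\mathcal H(s,-s),\qquad \tilde T(s)=e^{-j_0s}T(-s),\\
\mathsf L&=-Nf_1(-j_0(s+t))\,T(s),\\
\mathsf M&=\frac{2e^{-j_0(s+t)}}{s+t}\Big(T(-t)-T(s)+e^{j_0t}\big(T(t)-T(-s)\big)\Big),\\
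\mathsf P&=-Nf_1(-j_0s)T(t)-2\,\frac{T(s+t)-T(t)}s+2\,\frac{T(s+t)-T(s)}t,
\end{aligned}
$$
and let $\mathsf Q$ be $\mathsf P$ with $\tilde T$ in place of $T$. This is the $\tilde T$ of [12, §4.2]; the formula in [12, §4.1] is its case $m=4$.

**Theorem 4.1** (Liu). *We have $K_{\rm EH}=-(T+\tilde T)$ and $H_{\rm EH}=\mathsf L+\mathsf M-\mathsf P-\mathsf Q$.*

*Proof.* Let $\epsilon=\kappa\circ\exp$ and $(h_0,h_1,h_2)=(0,s/2,(s+t)/2)$. Write $v_{ij}=\epsilon[h_i,h_j]$ and $v_{012}=\epsilon[h_0,h_1,h_2]$. With $x=e^{h_1}$ and $y=e^{h_2}$, the chain rule for divided differences reads
$$
v_{01}=\kappa[1,x]f_1(s/2),\qquad v_{012}=\kappa[1,x,y]\,e^{s/2}f_1(s/2)f_1(t/2)+\kappa[1,y]\,g_2(s/2,t/2).
$$
Since $4e^{s/4}\sinh(s/4)/s=f_1(s/2)$, Proposition 3.2 gives
$$
K_{\rm EH}(s)=\mathsf b(v_{01},v_{01}),\qquad H_{\rm EH}(s,t)=2\mathsf b(v_{02},v_{012}). \tag{4.1}
$$
Translating all the nodes by $\eta$ multiplies any such pairing by $e^{-N\eta}$.

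Now $N\mathcal K(0)=-K_{\rm EH}(0)$ and $N\mathcal H(s,-s)=-H_{\rm EH}(s,-s)$. So (4.1) and the translation rule give
$$
\begin{aligned}
Nh_1T(s)&=\mathsf b(v_{00},v_{00})+\mathsf b(v_{11},v_{11})-2\mathsf b(v_{00},v_{01}),\\
-Nh_1\tilde T(s)&=\mathsf b(v_{00},v_{00})+\mathsf b(v_{11},v_{11})-2\mathsf b(v_{11},v_{01}).
\end{aligned}
$$
The difference of the right sides is $2\mathsf b(v_{11}-v_{00},v_{01})$. The $d$-th component of $v_{11}-v_{00}$ is $-h_1d$ times that of $v_{01}$. By the symmetry $d\leftrightarrow N-d$ we may replace the factor $d$ by $N/2$. The difference is thus $-Nh_1K_{\rm EH}(s)$, which proves the first relation.

Next consider the quadratic polynomial $q(r)=\mathsf b(v_{02}+\frac r2v_{012},\,v_{02}+\frac r2v_{012})$. At $r=s,0,-t$ the vector $v_{02}+\frac r2v_{012}$ equals $v_{12},v_{02},v_{01}$ respectively. Hence
$$
q(s)=e^{-j_0s}K_{\rm EH}(t),\qquad q(0)=K_{\rm EH}(s+t),\qquad q(-t)=K_{\rm EH}(s).
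$$
With $\Theta=T+\tilde T=-K_{\rm EH}$, the definitions give
$$
\begin{aligned}
\mathsf L+\mathsf M&=2\,\frac{e^{-j_0s}\Theta(t)-\Theta(s)}{s+t}=-2q[s,-t],\\
\mathsf P+\mathsf Q&=2\,\frac{e^{-j_0s}\Theta(t)-\Theta(s+t)}s+2\,\frac{\Theta(s+t)-\Theta(s)}t=-2q[s,0]-2q[0,-t].
\end{aligned}
$$
Every quadratic polynomial satisfies $q[s,0]+q[0,-t]-q[s,-t]=q'(0)$. By (4.1), $2q'(0)=H_{\rm EH}(s,t)$. ∎

## 5. The heat coefficient as a residue

We use two classical facts about the undeformed manifold.

1. (Wodzicki [18].) Let $X$ be a classical pseudodifferential operator on $\Sigma$. Let $\sigma_{-m}(X)$ be the term of degree $-m$ in its local symbol. The mean of $\operatorname{tr}\sigma_{-m}(X)$ over the unit sphere of $T_x^*M$ is independent of the chart and trivialization. Its integral against $d\mathrm{vol}$, denoted $\operatorname{res}X$, is a trace.
2. (See [8, §4.1], with the Lichnerowicz formula.) For $f\in C^\infty(M)$, one has $V_2(f,D^2)=-\frac1{12}(4\pi)^{-m/2}\varphi_0(f\mathcal S)$.

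For a word in classical operators and elements of $\mathcal A$, define $\operatorname{res}$ in the same way with $\operatorname{tr}\otimes\tau$. Fourier expansion writes such a word as a series of terms $X\otimes U^{r_1}\cdots U^{r_l}$. The series of symbols $\sigma_{-m}$ converges absolutely, because $\sigma_{-m}$ involves finitely many derivatives of each letter. Since $\tau$ is a trace, fact 1 holds for these words too.

Let $Q$ be a parametrix of $D$, and put $a=k^{-1}$. The next statement is familiar for bundles of finite rank. We include the standard argument to cover coefficients in $\mathcal B$.

**Proposition 5.1.** *The expansion (3.1) exists, and*
$$
V_2(f,D_h^2)=C_m\,\nu!\,\operatorname{res}\big(a^{1/2}fa^{1/2}\,Q\,(aQ)^{N-1}\big).
$$

*Proof.* Let $P=D_h^2$. In local coordinates $(x,\xi)$ write $e^{-ix\xi}Pe^{ix\xi}=P_2+P_1+P_0$. Here $P_i$ is a differential operator in $x$, homogeneous of degree $i$ in $\xi$, and $P_2=k^2|\xi|^2\ge c|\xi|^2$ with $c>0$. Put $E_j=0$ for $j<0$, and define $E_j(t,x,\xi)$ for $j\geq 0$ by
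$$
(\partial_t+P_2)E_j+P_1E_{j-1}+P_0E_{j-2}=0, \tag{5.1}
$$
with initial value $1$ for $j=0$ and $0$ otherwise. By Duhamel's formula and induction, each derivative of $E_j$ is bounded, locally in $x$, by a polynomial in $t,|\xi|$ times $e^{-ct|\xi|^2}$. Also
$$
E_j(t,x,\xi)=t^{j/2}E_j(1,x,\sqrt t\,\xi). \tag{5.2}
$$
So the kernel of $\operatorname{Op}(E_j)$ at $(x,x')$ is $t^{(j-m)/2}$ times a Schwartz function of $(x-x')/\sqrt t$ that depends smoothly on $x$.

Take a partition of unity $\psi_\alpha$ subordinate to charts, and cutoffs $\tilde\psi_\alpha$ equal to $1$ near $\operatorname{supp}\psi_\alpha$. Set
$$
\mathcal E_t=\sum_\alpha\tilde\psi_\alpha\operatorname{Op}(E_0+\dots+E_J)\,\psi_\alpha .
$$
Then $\mathcal E_0=1$. By (5.1), the terms of $(\partial_t+P)\mathcal E_t$ either come from $P_1E_J+P_0(E_{J-1}+E_J)$ or are supported off the diagonal. For any $l>m$, its kernel is therefore $O(t^l)$ in $C^l$ once $J$ is large.

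The operators $k^{\pm1/2}$ preserve the Sobolev spaces. Hence $H^l=\operatorname{dom}D_h^l$, and $e^{-tP}$ is uniformly bounded on $H^l$. It follows that
$$
e^{-tP}-\mathcal E_t=-\int_0^te^{-(t-s)P}(\partial_s+P)\mathcal E_s\,ds
$$
is $O(t^l)$ as a map $L^2\to H^l$. The inclusion $H^l(\Sigma)\to L^2(\Sigma)$ is trace class, so this difference contributes $O(t^l)$ to (2.2). This proves (3.1), with
$$
V_j(f,P)=(2\pi)^{-m}\sum_\alpha\iint\psi_\alpha\,(\operatorname{tr}\otimes\tau)\big(fE_j(1,x,\xi)\big)\,d\xi\,dx .
$$

For $\xi\ne0$ and integers $\mu\geq1$, put
$$
q^\mu_j=\int_0^\infty\frac{t^{\mu-1}}{(\mu-1)!}\,E_j\,dt,\qquad q_j^0=E_j\big|_{t=0}.
$$
By (5.2), $q_j^\mu$ is homogeneous of degree $-2\mu-j$. Integrating (5.1) by parts gives
$$
P_2q_j^\mu+P_1q_{j-1}^\mu+P_0q_{j-2}^\mu=q_j^{\mu-1}.
$$
This is the recursion that determines the symbol of a parametrix of $P^\mu$. One such parametrix is $(a^{1/2}Qa^{1/2})^{2\mu}$, so $q_2^{N/2}=\sigma_{-m}\big((a^{1/2}Qa^{1/2})^N\big)$.

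Finally, for $|\xi|=1$, equation (5.2) and the substitution $t=r^2$ give
$$
\int_0^\infty E_2(1,x,r\xi)\,r^{m-1}dr=\frac12\int_0^\infty t^\nu E_2(t,x,\xi)\,dt=\frac{\nu!}2\,q_2^{N/2}(x,\xi).
$$
Thus $V_2(f,P)=C_m\nu!\operatorname{res}\big(f(a^{1/2}Qa^{1/2})^N\big)$. Move the last $a^{1/2}$ to the front. ∎

For $\theta=0$ and $h=0$, fact 2 now gives the local Kastler–Kalau–Walze formula
$$
\operatorname{res}(fQ^N)=-\frac N{24}\,\varphi_0(f\mathcal S),\qquad f\in C^\infty(M). \tag{5.3}
$$

## 6. Computation of the residue

### 6.1. One principal symbol

**Lemma 6.1.** *For ordinary one-forms $\omega,\eta$ and $0\le d\le N$,*
$$
\operatorname{res}\big(c(\omega)Q^{d+1}c(\eta)Q^{N+1-d}\big)=-\beta_d\,\varphi_0(\omega\cdot\eta).
$$

*Proof.* The operator has order $-m$, so only its principal symbol matters. On the unit sphere, $Q$ has principal symbol $\gamma=ic(\xi)$, and $\gamma^2=1$.

For odd $d$ the symbol is $c(\omega)c(\eta)$, with trace $-(\omega\cdot\eta)\operatorname{tr}1$. For even $d$, the factor $c(\eta)$ is replaced by $\gamma c(\eta)\gamma=c\big(2(\xi\cdot\eta)\xi-\eta\big)$. Its mean over the sphere is $(\frac2m-1)c(\eta)$. ∎

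### 6.2. The residue of a word

**Proposition 6.2.** *For $a_1,\dots,a_N\in\mathcal A$,*
$$
\begin{aligned}
\operatorname{res}(a_1Q\cdots a_NQ)={}&-\frac N{24}\,\varphi_0(a_1\cdots a_N\mathcal S)\\
&-\frac12\sum_{1\le i<j\le N}\beta_{j-i}\,\varphi_0\big(\nabla(a_{i+1}\cdots a_j)\cdot\nabla(a_{j+1}\cdots a_Na_1\cdots a_i)\big).
\end{aligned}
$$

*Proof.* Both sides are continuous and multilinear, and the $a_j$ occur in the same cyclic order in every term. If $a_j=f_j\otimes U^{r_j}$, each term is therefore its value for the ordinary functions $f_j$, multiplied by the common factor $\tau(U^{r_1}\cdots U^{r_N})$. So it suffices to treat ordinary functions. By multilinearity again, we may take them strictly positive.

Let $A,\rho_1,\dots,\rho_N$ be any strictly positive smooth functions. Put
$$
\alpha=d\log A,\qquad\omega_j=d\log\rho_j,\qquad(\omega,\eta)=\varphi_0(A\,\omega\cdot\eta),\qquad Q_j=\rho_jQ\rho_j^{-1}.
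$$
Since $Q_j$ is a parametrix of $D-c(\omega_j)$,
$$
Q_j=Q+Qc(\omega_j)Q+Qc(\omega_j)Qc(\omega_j)Q+(\text{order}\le-4).
$$
We expand $\operatorname{res}(AQ_1\cdots Q_N)$ according to the number of Clifford factors. Terms with three or more have order below $-m$ and contribute nothing.

*Two factors.* These terms have order $-m$, so $A$ may be moved freely. By Lemma 6.1 they contribute
$$
-\beta_0\sum_j(\omega_j,\omega_j)-\sum_{i<j}\beta_{j-i}(\omega_i,\omega_j)=\frac12\sum_{i<j}\beta_{j-i}(\omega_j-\omega_i,\,\omega_j-\omega_i).
$$
The equality holds because, by (2.1), $\sum_{i\ne j}\beta_{|j-i|}=\beta_1+\dots+\beta_{N-1}=-2\beta_0$ for each $j$.

*One factor.* These terms contribute $\sum_jL_j(\omega_j)$, where
$$
L_j(\omega)=\operatorname{res}\big(AQ^jc(\omega)Q^{N+1-j}\big).
$$
Modulo smoothing operators, $[A,Q]=Qc(dA)Q$. Cyclicity and Lemma 6.1 give
$$
L_{j+1}(\omega)-L_j(\omega)=\operatorname{res}\big([A,Q]\,Q^jc(\omega)Q^{N-j}\big)=-\beta_j(\omega,\alpha).
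$$
Hence $L_j(\omega)=L_0(\omega)-B_j(\omega,\alpha)$, where $B_j=\beta_0+\dots+\beta_{j-1}$. By (2.1), $B_{N+1-j}=-B_j$, and so
$$
\sum_{i<j}\beta_{j-i}(\omega_j-\omega_i)=\sum_j(B_j-B_{N+1-j})\,\omega_j=2\sum_jB_j\omega_j .
$$

Adding the contributions, we obtain
$$
\operatorname{res}(AQ_1\cdots Q_N)-\operatorname{res}(AQ^N)=\sum_jL_0(\omega_j)-\frac12\sum_{i<j}\beta_{j-i}\,(\omega_j-\omega_i,\ \alpha-\omega_j+\omega_i). \tag{6.1}
$$

We apply (6.1) twice. First let all the $\rho_j$ equal one function $\rho$. Then $Q_1\cdots Q_N=\rho Q^N\rho^{-1}$, so the left side vanishes by cyclicity. The double sum vanishes too. Thus $L_0(d\log\rho)=0$ for every $\rho$, and the first sum in (6.1) is always zero. (This recovers a case of the absence of tadpoles [9].)

Now take $\rho_j=a_1\cdots a_j$ and $A=\rho_N$. Then $a_1Q\cdots a_NQ=Q_1\cdots Q_NA$. The forms $\omega_j-\omega_i$ and $\alpha-\omega_j+\omega_i$ are the logarithmic differentials of $a_{i+1}\cdots a_j$ and $a_{j+1}\cdots a_Na_1\cdots a_i$. The product of these two functions is $A$. So (6.1) and (5.3) give the assertion. ∎

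### 6.3. Proof of Theorem 3.3

Apply Proposition 6.2 with $a_1=a^{1/2}fa^{1/2}$ and $a_2=\dots=a_N=a$. Put $p=i-1$, $d=j-i$ and $q=N-j$. Integration by parts and the trace property give
$$
-\varphi_0\big(\nabla(a^d)\cdot\nabla(a^qa_1a^p)\big)=\varphi_0\big(f\,a^{p+1/2}\,\Box(a^d)\,a^{q+1/2}\big).
$$
The curvature term is $-\frac N{24}\varphi_0(fa^N\mathcal S)$, and $-\nu!\,N/24=c_m$. Proposition 5.1 now gives (3.4). ∎

## Appendix A. Proof of Proposition 3.2

Write $[w^l]$ for the coefficient of $w^l$, and put
$$
u=w^2,\qquad Y=\frac1{(1-w)^2(x-w)},\qquad Z=\frac Y{y-w}.
$$
By (3.3) and the first identity in (2.1),
$$
\begin{aligned}
\frac m{\Gamma(m/2)}\,\mathsf b\big(\kappa[1,x],\kappa[1,x]\big)&=[w^{m-4}]\left(\frac Y{x-w}+\frac{m-1}{(1-u)(x^2-u)}\right),\\
-\frac m{\Gamma(m/2)}\,\mathsf b\big(\kappa[1,y],\kappa[1,x,y]\big)&=[w^{m-4}]\left(\frac Z{y-w}+\frac{m-1}{(1-u)(y^2-u)(x+w)}\right).
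\end{aligned}
$$
For any power series $X$, the series $X'$ and $(m-3)X/w$ have the same coefficient of $w^{m-4}$. Taking $X=Y$ and $X=Z$, we may make the replacements
$$
\frac Y{x-w}\ \to\ Y\Big(\frac{m-3}w-\frac2{1-w}\Big),\qquad \frac Z{y-w}\ \to\ Z\Big(\frac{m-3}w-\frac2{1-w}-\frac1{x-w}\Big).
$$
We claim that the even parts in $w$ of the two large parentheses then become $-2mF$ and $mG$. Since $w^{m-4}=u^\nu$ and $\Gamma(m/2)=\nu!\,N/2$, this proves the proposition.

Write $(1+w)^2(x+w)=Y_0+wY_1$, where $Y_0=x+(x+2)u$ and $Y_1=2x+1+u$. Over the denominator $(1-u)^3(x^2-u)$, the first even part has numerator
$$
(m-3)(1-u)Y_1-2(Y_0+uY_1)+(m-1)(1-u)^2=2m(x+1)(1-u)-4(2x+1+u).
$$
This gives $-2mF$.

Write $(Y_0+wY_1)(y+w)=Z_0+wZ_1$, where $Z_0=yY_0+uY_1$ and $Z_1=Y_0+yY_1$. Over the denominator $(1-u)^3(x^2-u)^2(y^2-u)$, the second even part has numerator
$$
\big((m-3)Z_1+(m-1)x(1-u)\big)(1-u)(x^2-u)-2(Z_0+uZ_1)(x^2-u)-(xZ_0+uZ_1)(1-u).
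$$
Since $Z_1+x(1-u)=(2x+1+u)y+2x+2u$, the coefficient of $m$ agrees with that in the numerator of $G$. The remaining parts of the three summands have the following coefficients.

| Summand | $1$ | $u$ | $u^2$ | $u^3$ |
|---|---|---|---|---|
| first, coefficient of $y$ | $-6x^3-3x^2$ | $6x^3+6x+3$ | $3x^2-6x$ | $-3$ |
| second, coefficient of $y$ | $-2x^3$ | $-6x^3-6x^2+2x$ | $-2x^2+6x+6$ | $2$ |
| third, coefficient of $y$ | $-x^2$ | $-4x-1$ | $x^2+4x$ | $1$ |
| first, free of $y$ | $-4x^3$ | $2x^3-6x^2+4x$ | $2x^3+6x^2-2x+6$ | $-2x-6$ |
| second, free of $y$ | $0$ | $-6x^3-2x^2$ | $-2x^3-6x^2+6x+2$ | $2x+6$ |
| third, free of $y$ | $0$ | $-2x^2-2x$ | $2x^2-2$ | $2x+2$ |

The first three rows add up to $G_1$ and the last three to $G_0$. This gives $mG$. ∎
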